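# The scheme of arcs has no finite dimensional étale models over singular points

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Grinberg–Kazhdan and Drinfeld, the formal neighborhood of a non-degenerate arc on a scheme $X$ is the product of a finite dimensional singularity and an infinite dimensional disc. We determine when such a decomposition exists on an étale neighborhood of the arc. Over any field this happens only when the center of the arc is a smooth point of $X$. Over an algebraically closed field we also give the exact criterion for the reduced scheme of arcs, and show that the decomposition can fail even up to universal homeomorphism.

## Introduction

This article concerns the local structure of the scheme $X_\infty$ of formal arcs on a scheme $X$ of finite type over a field. An arc is *non-degenerate* when its generic point lies in the smooth locus of $X$. Grinberg and Kazhdan [GK] proved in characteristic zero, and Drinfeld [D] in general, that the formal neighborhood of a non-degenerate rational arc is a product $\widehat Y\times D^\infty$. Here $Y$ is of finite type and $D$ is the formal disc. The model $\widehat Y$ has been much studied (see e.g. [BH], [BNS], [BS], [CFD]).

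A basic question left by this theorem is whether $X_\infty$ is a product $Y\times\mathbf A^\infty$ on an étale neighborhood of the arc. More weakly, one can ask whether it is *placid* there, that is, a limit of schemes of finite type along smooth affine morphisms. Placidity is the hypothesis under which $\mathcal D$-modules and perverse sheaves behave as in finite dimension ([Ra], [BKV]). Kollár and Némethi [KN] conjectured local product decompositions in their study of holomorphic arcs. For formal arcs, substitutes for an étale decomposition have been constructed by Bouthier [Bo], Ngô [N], and Hauser and Woblistin [HW]. There were warning signs. Weierstrass division is not available over the local rings of $X_\infty$, and Drinfeld points out that $Y$ can be reducible or non-reduced when $X$ is integral.

Our aim is to settle the question for formal arcs, for every $X$ and every non-degenerate arc. We show that $X_\infty$ is placid at such an arc if and only if $X$ is smooth at its center. Nilpotent elements are not the cause. The reduced scheme of arcs is placid at a non-degenerate rational arc, over an algebraically closed field, if and only if the arc lies on a smooth branch of $X$. Universal homeomorphisms do not repair the failure either. The quadric cone of dimension three gives a counterexample in every characteristic.

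The obstruction can be seen in a single monic polynomial. The residue ring of $k[[s]][[t]]$ by $t+s$ is free of rank one over $k[[s]]$, but $t+s$ is a unit in $k((s))[[t]]$. At the generic point of the base the root has left the formal disc. Every arc $\gamma(t)$ belongs to a canonical family of translates $\gamma(s+t)$, and in this family the point where the arc meets the singular locus leaves the disc in the same way.

Translation is introduced in Section 1. In Section 2 we show that the escaping root produces divisible torsion in the differentials of $X_\infty$, and deduce our main result, Theorem (2.4). Section 3 treats the reduced scheme, and Section 4 treats universal homeomorphisms.

Several ingredients are known. The formula for the differentials of $X_\infty$ is due to de Fernex and Docampo [FD]. The principle that derivations preserve minimal primes and singular loci goes back to Seidenberg [Se]. Lemma (3.2)(3) is a special case of a result of Bourqui and Haiech [BH]. The last step in the proof of Theorem (3.5) is a variant of the criterion of Bourqui and Sebag [BS] for a formal neighborhood to be smooth.

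## 1. Notation and the translation of arcs

**1.1. Notation.** Fix a field $k$. Algebras, homomorphisms and differentials are taken over $k$ unless we indicate otherwise.

An $A$-algebra $C$ is *ind-smooth* if it is a filtered colimit of smooth $A$-algebras. Then $C$ is flat over $A$, the sequence
$$0\to\Omega_A\otimes_AC\to\Omega_C\to\Omega_{C/A}\to0\tag{1.1.1}$$
is exact, and $\Omega_{C/A}$ is flat over $C$. Hence (1.1.1) remains exact after tensoring with any $C$-algebra.

A local ring that is ind-smooth over a field is a filtered colimit of regular local rings along local homomorphisms. In particular it is a normal domain.

**1.2. Definition.** An algebra $C$ is *placid* if it is the colimit of a filtered system of finitely generated algebras $A_i$ with smooth transition maps. It is then ind-smooth over each $A_i$. A scheme is *placid at a point* if the strict henselization of the local ring at the point is placid.

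A strict henselization of a placid algebra is placid. Indeed, it is the colimit of the affine étale neighborhoods of the images of the point in the schemes $\operatorname{Spec}A_i$, and the maps between these neighborhoods are smooth. Consequently a scheme is placid at a point as soon as it has there the same henselization as $Y\times\mathbf A^\infty$ has at some point, with $Y$ of finite type.

**1.3. Notation.** Let $X$ be a scheme of finite type over $k$. Our questions are local on $X$, so we take $X=\operatorname{Spec}R$. Then $X_\infty=\operatorname{Spec}R_\infty$, where
$$\operatorname{Hom}(R_\infty,V)=\operatorname{Hom}(R,V[[t]])$$
for all algebras $V$. For $f$ in $R$ we write $f(t)\in R_\infty[[t]]$ for the image of $f$ by the universal homomorphism. Setting $t=0$ gives a morphism $X_\infty\to X$.

When $U\to X$ is étale we have $U_\infty=X_\infty\times_XU$. In particular, when $U$ is étale over an affine space, $U_\infty$ is the product of $U$ and an affine space of at most countable dimension.

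An *arc* is a point $\gamma$ of $X_\infty$. If $K$ is its residue field we also write $\gamma$ for the homomorphism $R\to K[[t]]$. The *center* and the *generic point* of $\gamma$ are the images in $X$ of the closed point and of the generic point of $\operatorname{Spec}K[[t]]$.

**1.4. The translation.** The homomorphism $R\to R_\infty[[s]][[t]]$ that sends $f$ to $f(s+t)$ corresponds to a homomorphism
$$\theta\colon R_\infty\to R_\infty[[s]],$$
which is the identity modulo $s$. This is the canonical Hasse–Schmidt derivation of $R_\infty$.

Let $\gamma$ be an arc with local ring $\mathcal O_\gamma$ and residue field $K$. Applying $R_\infty\to K$ to the coefficients of $\theta$ we obtain a local homomorphism
$$\varphi\colon\mathcal O_\gamma\to K[[s]].\tag{1.4.1}$$
It corresponds to the composite of $\gamma$ with the substitution of $s+t$ for $t$. The generic point of $\operatorname{Spec}K[[s]]$ is thus mapped to an arc whose center is the generic point of $\gamma$.

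**1.5. Lemma** ([FD]). *Given a homomorphism $R_\infty\to V$. Consider $P_V=V((t))/V[[t]]$ as an $R$-module via the corresponding homomorphism $R\to V[[t]]$. Then there is an isomorphism of $V$-modules*
$$\Omega_{R_\infty}\otimes_{R_\infty}V\cong\Omega_R\otimes_RP_V.$$

*Proof.* Let $M$ be a $V$-module. The universal property of $R_\infty$, applied to the algebra $V\oplus M$ with $M^2=0$, gives
$$\operatorname{Der}(R_\infty,M)=\operatorname{Der}(R,M[[t]]).\tag{1.5.1}$$
The residue pairing identifies the $V[[t]]$-module $M[[t]]$ with $\operatorname{Hom}_V(P_V,M)$. The right hand side of (1.5.1) is therefore $\operatorname{Hom}_V(\Omega_R\otimes_RP_V,M)$. Thus the two modules represent the same functor. ∎

## 2. Divisible torsion and the arcs at which $X_\infty$ is placid

**2.1. Lemma.** *Given a placid algebra $C$ and a homomorphism $C\to W$ to a discrete valuation ring. Then the torsion submodule of $\Omega_C\otimes_CW$ has finite length.*

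*Proof.* Choose a finitely generated algebra $A$ over which $C$ is ind-smooth, and tensor (1.1.1) with $W$. The last term is torsion free. Hence the torsion of the middle term lies in the finitely generated module $\Omega_A\otimes_AW$. ∎

**2.2. Lemma.** *Given a field $K$ and an integer $e\ge1$. Write $V=K[[s]]$. Then $P_V/(s+t)^eP_V$ is a non-zero divisible torsion $V$-module.*

*Proof.* The $V$-module $P_V$ is free with basis $t^{-1},t^{-2},\dots$. Multiplication by $t$ is surjective and locally nilpotent on it.

It follows that $s+t$ acts bijectively on $P_V\otimes_VK((s))$, so the quotient is torsion. It also follows that $s+t$ acts surjectively on $P_V/sP_V$, so multiplication by $s$ is surjective on the quotient.

Finally, the $V$-linear map $P_V\to K((s))/V$ that sends $t^{-j}$ to the class of $(-s)^{-j}$ is surjective and vanishes on $(s+t)P_V$. Hence the quotient is not zero. ∎

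**2.3. Proposition.** *Given a non-degenerate arc $\gamma$ whose center is not a smooth point of $X$. Consider $V=K[[s]]$ as an $\mathcal O_\gamma$-algebra via (1.4.1). Then $\Omega_{\mathcal O_\gamma}\otimes V$ has a non-zero divisible torsion module as a direct summand.*

*Proof.* Let $x$ be the center of $\gamma$, and let $d$ be the dimension of $X$ at the generic point of $\gamma$. Since $X$ is smooth at the latter point we have
$$\Omega_R\otimes_{R,\gamma}K[[t]]\cong K[[t]]^d\oplus\bigoplus_{i=1}^mK[[t]]/(t^{e_i}),\qquad e_i\ge1.\tag{2.3.1}$$
If $m=0$, the fiber of $\Omega_R$ at $x$ has dimension $d\le\dim_xX$, and $X$ is smooth at $x$. Hence $m\ge1$.

The homomorphism $R\to V[[t]]$ is obtained from $\gamma$ by substituting $s+t$ for $t$. Therefore Lemma (1.5) gives
$$\Omega_{\mathcal O_\gamma}\otimes V\cong P_V^{\,d}\oplus\bigoplus_{i=1}^mP_V/(s+t)^{e_i}P_V,$$
and we conclude by Lemma (2.2). ∎

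**2.4. Theorem.** *Given a scheme $X$ of finite type over a field $k$ and a non-degenerate arc $\gamma$ on $X$. The following are equivalent:*

1. *The center of $\gamma$ is a smooth point of $X$.*
2. *Some open neighborhood of $\gamma$ in $X_\infty$ is the product of a scheme of finite type and an affine space of at most countable dimension.*
3. *The scheme $X_\infty$ is placid at $\gamma$.*
4. *There is an ind-smooth local homomorphism $\mathcal O_\gamma\to C$ to a placid local algebra.*
5. *The module $\Omega_{\mathcal O_\gamma}$ is flat over $\mathcal O_\gamma$.*

*Proof.* By Section (1.3), assertion (1) implies assertion (2) with a smooth first factor. Hence it also implies assertion (5). By Section (1.2), assertion (2) implies assertion (3). Taking the strict henselization for $C$ we see that assertion (3) implies assertion (4).

If assertion (5) holds, the module $\Omega_{\mathcal O_\gamma}\otimes V$ is torsion free. Assertion (1) then follows from Proposition (2.3).

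It remains to deduce assertion (1) from assertion (4). The algebra $V'=C\otimes_{\mathcal O_\gamma}V$ is ind-smooth over $V$. The ring $V'/sV'$ is non-zero because $\mathcal O_\gamma\to C$ is local, and it is reduced because it is ind-smooth over $K$.

Let $W'$ be the localization of $V'$ at a prime that is minimal over $sV'$. The maximal ideal of $W'$ is generated by the non-zero-divisor $s$. In the ring $W=W'/\bigcap_ns^nW'$ the element $s$ is therefore not nilpotent, and every non-zero element is a unit times a power of $s$. Thus $W$ is a discrete valuation ring with parameter $s$. In particular it is faithfully flat over $V$.

The sequence (1.1.1) for $\mathcal O_\gamma\to C$ gives an injection
$$(\Omega_{\mathcal O_\gamma}\otimes V)\otimes_VW\to\Omega_C\otimes_CW.$$
Assume that assertion (1) fails. By Proposition (2.3) the left hand side then contains a non-zero divisible torsion $W$-module. Such a module has infinite length, which contradicts Lemma (2.1). ∎

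**2.5. Corollary.** *Assume that $k$ is algebraically closed and that $X$ is reduced. Then $X_\infty$ is placid at all non-degenerate arcs if and only if $X$ is smooth.*

*Proof.* The smooth locus is dense, so a singular closed point $x$ lies on an integral curve that meets the smooth locus. The completion of the normalization of this curve at a point over $x$ gives a non-degenerate arc with center $x$. Now apply the Theorem. ∎

## 3. The reduced scheme of arcs

**3.1. Notation.** From now on $k$ is algebraically closed, and $\gamma$ is a non-degenerate arc with residue field $k$ and center $x$. We denote by $B$ the henselization of $\mathcal O_\gamma$.

The local ring $B[[s]]$ is henselian. Hence $\theta$ extends uniquely to a local homomorphism $\theta\colon B\to B[[s]]$, which is again the identity modulo $s$. Reducing the coefficients we obtain an extension $\varphi\colon B\to k[[s]]$ of (1.4.1). We write $\mathfrak p$ for its kernel.

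**3.2. Lemma.** *With the above notation we have:*

1. *The ring $B_{\mathfrak p}$ is ind-smooth over $k$.*
2. *The ring $B$ has only one minimal prime.*
3. *Every derivation $B\to k$ vanishes on the nilpotent elements.*

*Proof.* By Section (1.4) the image of $\mathfrak p$ in $X_\infty$ is an arc whose center is a smooth point. The local ring of $X_\infty$ at this arc is ind-smooth over $k$, and $B_{\mathfrak p}$ is ind-étale over it. This gives (1).

Let $\mathfrak n$ be a minimal prime of $B$. The kernel of the homomorphism $B\to(B/\mathfrak n)[[s]]$ induced by $\theta$ is a prime contained in $\mathfrak n$, and hence is equal to $\mathfrak n$. Since $\varphi$ factors through this homomorphism we have $\mathfrak n\subseteq\mathfrak p$. By (1) the ring $B_{\mathfrak p}$ is a domain, and (2) follows.

A derivation gives a local homomorphism $\delta\colon B\to k[\varepsilon]$, where $\varepsilon^2=0$. Consider the composite
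$$B\xrightarrow{\ \theta\ }B[[s]]\xrightarrow{\ \delta\ }k[\varepsilon][[s]]\subseteq k[\varepsilon]((s)).$$
The last ring is local, and the inverse image of its maximal ideal is $\mathfrak p$. Therefore the composite factors through the domain $B_{\mathfrak p}$, and it vanishes on nilpotent elements. Its constant term is $\delta$, and we obtain (3). ∎

**3.3. Proposition.** *Given a placid local algebra $C$ with residue field $k$, and a homomorphism $\theta\colon C\to C[[s]]$ that is the identity modulo $s$. Let $\mathfrak p$ be the kernel of the induced homomorphism $\varphi\colon C\to k[[s]]$. If $C_{\mathfrak p}$ is ind-smooth over $k$, then so is $C$.*

*Proof.* Choose a finitely generated algebra $A$ over which $C$ is ind-smooth. Let $y$ and $\eta$ be the images in $\operatorname{Spec}A$ of the maximal ideal and of $\mathfrak p$. It follows from (1.1.1) that $\Omega_A\otimes_AE$ is flat over $E$ for every $C$-algebra $E$ such that $\Omega_C\otimes_CE$ is flat over $E$.

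We first take $E=C_{\mathfrak p}$. This is a domain which is faithfully flat over $A_\eta$. Hence $A_\eta$ is a domain and $\Omega_{A_\eta}$ is free. Since $k$ is perfect, its rank $r$ is the dimension of the irreducible component of $\operatorname{Spec}A$ through $\eta$. This component contains $y$.

Next we take $E=k[s]/(s^n)$, considered as a $C$-algebra via $\varphi$. The $E$-linear extension $\Theta$ of $\theta$ to $C\otimes_kE$ is an automorphism, because it induces the identity on the graded ring of the $s$-adic filtration. The $E$-linear extension of $\varphi$ is $\pi\Theta$, where $\pi\colon C\otimes_kE\to E$ is induced by the residue map of $C$. Consequently
$$\Omega_C\otimes_{C,\varphi}E\;\cong\;\Omega_{(C\otimes_k E)/E}\otimes_\pi E\;=\;(\Omega_C\otimes_Ck)\otimes_kE,$$
which is a free $E$-module.

It follows that the finitely generated module $\Omega_A\otimes_{A,\varphi}k[[s]]$ is free modulo $s^n$ for all $n$. Hence it is free, and its rank is $r$. The fiber of $\Omega_A$ at $y$ thus has dimension $r\le\dim_y\operatorname{Spec}A$. We conclude that $A$ is smooth at $y$, and therefore that $C$ is ind-smooth over $k$. ∎

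**3.4. Definition.** Let $\mathcal O_x^h$ be the henselization of $X$ at $x$, and let $\mathfrak r$ be the kernel of $\gamma\colon\mathcal O^h_x\to k[[t]]$. The localization at $\mathfrak r$ is regular, so $\mathfrak r$ contains exactly one minimal prime $\mathfrak q$. We call $\mathcal O_x^h/\mathfrak q$ the *branch* of $\gamma$.

**3.5. Theorem.** *The scheme $(X_\infty)_{\mathrm{red}}$ is placid at $\gamma$ if and only if the branch of $\gamma$ is regular. In particular, when $X$ is normal, this holds only if $x$ is a smooth point.*

*Proof.* We first reduce to the case $\mathfrak q=0$. There is an element $h\notin\mathfrak r$ with $h\mathfrak q=0$. Replacing $X$ by an étale neighborhood of $x$ does not change $B$. We may therefore assume that $h\in R$, and that $\mathfrak q$ is generated by an ideal $\mathfrak q_0$ of $R$ with $h\mathfrak q_0=0$.

The arcs along which $h$ is not identically zero form an open neighborhood of $\gamma$. All of them lie on $X'=\operatorname{Spec}R/\mathfrak q_0$. Hence $X_\infty$ and $X'_\infty$ have the same reduction near $\gamma$. Moreover $\gamma$ is non-degenerate on $X'$, because $X'$ and $X$ coincide where $h\ne0$. Replacing $X$ by $X'$ we may assume that $\mathcal O^h_x$ is a domain. Let $d$ be its dimension.

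If $\mathcal O_x^h$ is regular, then $B$ is reduced and placid by Section (1.3).

Assume conversely that $B_{\mathrm{red}}$ is placid. The ring $B_{\mathrm{red}}[[s]]$ is reduced, so $\theta$ descends to $B_{\mathrm{red}}$. By Lemma (3.2)(1) and Proposition (3.3) the ring $B_{\mathrm{red}}$ is ind-smooth over $k$. The homomorphism $R\to B_{\mathrm{red}}$ given by $t=0$ therefore factors through a local homomorphism $S\to B_{\mathrm{red}}$, where $S$ is a regular local algebra with residue field $k$.

By (1.5.1) we have
$$\operatorname{Der}(B,k)=\operatorname{Hom}_{k[[t]]}(\Omega_R\otimes_{R,\gamma}k[[t]],\,k[[t]]),$$
and the map $\operatorname{Der}(B,k)\to\operatorname{Der}(R,k)$ is reduction modulo $t$. It follows from the decomposition (2.3.1) that this map has rank $d$. By Lemma (3.2)(3) it factors through $\operatorname{Der}(S,k)$.

Hence there are $d$ elements of $R$ whose images form part of a regular system of parameters of $S$. Dividing $\widehat S$ by the remaining parameters we obtain a surjection
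$$\widehat{\mathcal O}_{X,x}\to k[[z_1,\dots,z_d]].$$
The completion of an excellent henselian local domain is a domain [EGA, 18.9.2]. Both rings are thus domains of dimension $d$, and the surjection is an isomorphism. Consequently the branch is regular. ∎

## 4. Models up to universal homeomorphism

**4.1. Notation.** A ring is *seminormal* if, whenever $b^2=c^3$, there is a unique $a$ with $b=a^3$ and $c=a^2$. Every ring has a universal homomorphism to a seminormal ring, called its seminormalization [Sw]. Seminormalization commutes with localization and with filtered colimits. For finitely generated algebras it commutes with smooth base change [GT, §5]. If $C$ is a seminormal domain, then so is $C[[s]]$ [BN].

We write $C^*$ for the seminormalization of $C$ in characteristic zero, and for the perfection of $C$ in positive characteristic. The map $C\to C^*$ induces a universal homeomorphism of spectra. Every homomorphism $C\to C'$ that induces a universal homeomorphism gives an isomorphism $C^*\to C'^*$ [St].

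We say that $X_\infty$ is *topologically placid* at $\gamma$ if $B^*\cong C^*$ for some placid henselian local algebra $C$ with residue field $k$. This holds when an étale neighborhood of $\gamma$ is linked to the spectrum of a placid algebra by a chain of universal homeomorphisms.

**4.2. The formal model.** We recall the construction of [D, §2]. One embeds $X$, near the center of $\gamma$, in a complete intersection $f_1=\dots=f_l=0$ in an affine space with coordinates $u=(u_1,\dots,u_d)$ and $v=(v_1,\dots,v_l)$. This is done so that the formal neighborhood of $\gamma$ is unchanged, and so that $Q=\det(\partial f/\partial v)$ has finite order $e$ along $\gamma$.

Let $Y$ be the scheme of finite type whose points with values in an algebra $T$ are the triples $(q,\bar u,\bar v)$ of the following kind. The polynomial $q\in T[t]$ is monic of degree $e$, we have $\bar u\in(T[t]/(q^2))^d$ and $\bar v\in(T[t]/(q))^l$, and at $(\bar u,\bar v)$ we have
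$$Q\equiv0,\quad f\equiv0\pmod q,\qquad\operatorname{adj}(\partial f/\partial v)\,f\equiv0\pmod{q^2}.\tag{4.2.1}$$
The polynomial $t^e$ and the arc $\gamma$ give a point of $Y$. We denote the completed local ring at this point by $H$, and its maximal ideal by $\mathfrak m_H$.

Consider a deformation $(u(t),v(t))$ of $\gamma$ over a local algebra with residue field $k$ and nilpotent maximal ideal. It gives the triple $(q,\ u\bmod q^2,\ v\bmod q)$, where $q$ is the Weierstrass polynomial of $Q(u(t),v(t))$. Drinfeld proves that this map is the projection of a product of $\operatorname{Spf}H$ with formal discs. In particular it has a section. We fix one, and denote by
$$\rho\colon B\to H$$
the corresponding local homomorphism.

**4.3. Lemma.** *There is a finitely generated proper ideal $I$ of $B$, and there are compatible local homomorphisms $\iota_n\colon H\to B/I^n$, such that the composite of $\iota_n$ with $\rho\colon B/I^n\to H/\mathfrak m_H^n$ is the residue map for every $n\ge1$.*

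*Proof.* Let $I_0$ be generated by the coefficients of $1,t,\dots,t^{e-1}$ in $Q(t)\in B[[t]]$. The coefficient of $t^e$ is a unit.

Over $T=B/I_0^n$ the ideal $I_0$ is nilpotent. Hence Weierstrass preparation writes $Q(t)$ uniquely as a unit times a monic polynomial $q$ congruent to $t^e$ modulo $I_0$, and we have $T[t]/(q^2)=T[[t]]/(q^2)$. The universal arc therefore gives a triple over $T$ that satisfies (4.2.1). We obtain compatible local homomorphisms from the local ring of $Y$ to the rings $B/I_0^n$.

Let $I\supseteq I_0$ be the ideal such that $I/I_0$ is generated by the image of the maximal ideal of the local ring of $Y$. It is finitely generated. The homomorphism to $B/I^n$ vanishes on the $n$'th power of that maximal ideal, and thus defines $\iota_n$. The last assertion expresses that $\rho$ is a section of the projection. ∎

By a *valuation* on a ring $C$ we mean a map $w\colon C\to[0,\infty]$ such that $w(1)=0$, $w(0)=\infty$, $w(ab)=w(a)+w(b)$ and $w(a+b)\ge\min(w(a),w(b))$. A valuation on a local ring is *centered* if it is positive on the maximal ideal.

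**4.4. Lemma.** *Given a placid henselian local algebra $C$ with residue field $k$ and only one minimal prime. Let $g_1,\dots,g_m$ be elements of the maximal ideal. Then there is a valuation $\nu$ on $C$, positive on $g_1,\dots,g_m$, such that every centered valuation $w$ satisfies $w\ge c\,\nu$ for some real number $c>0$.*

*Proof.* Write $C$ as a colimit of algebras $A_i$ as in Definition (1.2). The transition maps of the system $(A_i)_{\mathrm{red}}$ are smooth, and valuations are infinite on nilpotent elements. Hence we may assume that $C$ is a domain.

Choose $i$ such that the $g_j$ come from $A_i$. Let $(A,\mathfrak m)$ be the henselization of $A_i$ at the image of the closed point. Then $C$ is faithfully flat over $A$. Thus $A$ is an excellent henselian domain, and its completion is a domain. The local ring $C/\mathfrak mC$ is ind-smooth over $k$, so it is a domain too.

If $\mathfrak m=0$ we let $\nu$ be zero on all non-zero elements. Otherwise let $\nu_0$ be a Rees valuation of $\mathfrak m$, and write $\mathfrak a_n=\{a\in A:\nu_0(a)\ge n\}$. By the theorem of Izumi and Rees ([Re], [HS]), any two Rees valuations of the maximal ideal of an analytically irreducible excellent local domain are bounded by constant multiples of each other. Hence there is an integer $N\ge1$ such that, for all $n$,
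$$\mathfrak a_{Nn}\subseteq\overline{\mathfrak m^n},\tag{4.4.1}$$
where the bar denotes integral closure.

For $g$ in $C$ we define $\nu(g)=\sup\{n:g\in\mathfrak a_nC\}$. Since $\mathfrak a_1=\mathfrak m$ we have $\nu(g_j)>0$. By flatness,
$$\bigoplus_n\mathfrak a_nC/\mathfrak a_{n+1}C=\Big(\bigoplus_n\mathfrak a_n/\mathfrak a_{n+1}\Big)\otimes_kC/\mathfrak mC.$$
This is a tensor product of domains over an algebraically closed field, and hence a domain. It follows that $\nu$ is a valuation.

Let $w$ be centered. Since $\mathfrak m$ is finitely generated there is a real number $\mu>0$ such that $w\ge\mu$ on $\mathfrak m$. If $\nu(g)\ge n$ we have $g^N\in\mathfrak a_{Nn}C$, and (4.4.1) gives $Nw(g)\ge n\mu$. We can therefore take $c=\mu/N$. ∎

**4.5. Theorem.** *Assume that $X_\infty$ is topologically placid at $\gamma$. Then the formal model $H$ has only one minimal prime. When $k$ has characteristic zero the seminormalization of $H$ is regular.*

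*Proof.* Let $B^*=C^*$, with $C$ as in Section (4.1). By Lemma (3.2)(2) the ring $B^*$ is a domain and $C$ has only one minimal prime.

Assume first that $k$ has characteristic $p>0$, and that $H$ has at least two minimal primes. Then there are elements $a$ and $b$ of $H$, neither of them nilpotent, with $ab=0$. Every noetherian local domain that is not a field is dominated by a discrete valuation ring. Hence there are centered valuations $\omega_1$ and $\omega_2$ on $H$ such that $\omega_1(a)$ and $\omega_2(b)$ are finite.

The valuations $w_i=\omega_i\rho$ on $B$ are centered. Let $a_n$ and $b_n$ in $B$ be liftings of $\iota_n(a)$ and $\iota_n(b)$. By Lemma (4.3) we have, for all large $n$,
$$a_nb_n\in I^n,\qquad w_1(a_n)=\omega_1(a),\qquad w_2(b_n)=\omega_2(b).\tag{4.5.1}$$

Valuations extend uniquely to the perfection, and inequalities between them are preserved. We may therefore identify the valuations on $B$ with those on $C$. For some $r$ the $p^r$'th powers of a finite set of generators of $I$ come from $C$. Lemma (4.4) then gives a valuation $\nu$ and positive real numbers $\lambda$ and $c$ such that $\nu\ge\lambda$ on $I$ and $w_i\ge c\nu$ for $i=1,2$. We obtain
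$$w_1(a_n)+w_2(b_n)\ge c\,\nu(a_nb_n)\ge c\lambda n.$$
This contradicts (4.5.1) when $n$ is large.

Assume next that $k$ has characteristic zero. It suffices to prove that $H^*$ is regular. By Section (4.1) the algebra $B^*=C^*$ is the colimit of the finitely generated algebras $A_i^*$ along smooth maps, and hence is placid. The ring $B^*[[s]]$ is seminormal, so $\theta$ extends to $B^*$. The localization of $B^*$ at the prime over $\mathfrak p$ is $(B_{\mathfrak p})^*=B_{\mathfrak p}$. Proposition (3.3) now shows that $B^*$ is ind-smooth over $k$.

Let $\mathfrak m$ be the maximal ideal of $B^*$, and let $S=\bigoplus S_n$ be the symmetric algebra of $\mathfrak m/\mathfrak m^2$. Since $B^*$ is a filtered colimit of regular local rings, its associated graded ring is $S$. A linear section of $\mathfrak m\to\mathfrak m/\mathfrak m^2$ therefore identifies $\varprojlim B^*/\mathfrak m^n$ with $\widehat S=\prod S_n$.

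The ring $\widehat S$ is the ring of invariants of $S[[z]]$ for the action of $k^\times$ with weight $n$ on $S_n$ and weight $-1$ on $z$. The ring $S[[z]]$ is seminormal. By the uniqueness in the definition of seminormality, so is $\widehat S$.

The maps $\iota_n$ give a local homomorphism $H\to\widehat S$, which consequently extends to $H^*$. The ring $H^*$ is finite over $H$, so it is a complete noetherian local ring. The extension $B^*\to H^*$ of $\rho$ thus gives a homomorphism $\widehat S\to H^*$. By Lemma (4.3) and the universal property of $H^*$, the composite
$$H^*\to\widehat S\to H^*$$
is the identity.

Both maps respect the filtrations, which are given by the powers of the maximal ideal $\mathfrak n$ of $H^*$ and by the degree in $\widehat S$. Hence $\mathfrak n/\mathfrak n^2\to S_1$ is injective. It follows that the composite
$$\operatorname{Sym}(\mathfrak n/\mathfrak n^2)\to\operatorname{gr}H^*\to S$$
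is injective. The first map is then an isomorphism, and $H^*$ is regular. ∎

**4.6. Note.** Following [D], let $X$ be the hypersurface $xy=g(z_1,\dots,z_m)$, where $g$ vanishes to order at least two at the origin. Let $\gamma$ be the arc $x=t$, $y=0$, $z=0$. By Theorems (2.4) and (3.5), neither $X_\infty$ nor its reduction is placid at $\gamma$ in the three cases below, in each of which $X$ is normal.

In Section (4.2) we can take $v=y$, so that $Q=x$ and $e=1$. Write $\bar x=\xi'q$ and $\bar z=\zeta+\zeta'q$. The equations (4.2.1) become
$$g(\zeta)=0,\qquad \xi'\bar y=\sum_i\zeta_i'\,\frac{\partial g}{\partial z_i}(\zeta).$$
Since $\xi'$ is a unit near our point, $H$ is a power series ring over $k[[z_1,\dots,z_m]]/(g)$.

When $g=z_1z_2$ the ring $H$ has two minimal primes. Hence $X_\infty$ is not topologically placid at $\gamma$ in any characteristic.

When $g=z_1z_2+z_3z_4$ the variety $X$ is the affine closure of $\mathrm{SL}_3/U$, where $U$ is a maximal unipotent subgroup. Here $H$ is normal and not regular. Hence $X_\infty$ is not topologically placid at $\gamma$ in characteristic zero.

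When $g=z^2$, on the other hand, $X_\infty$ is topologically placid at $\gamma$. To see this, write $x(t)=x_0+x_1t+\cdots$ and consider the morphism $(\mathbf A^2)_\infty\to X_\infty$ that sends $(x,w)$ to $(x,xw^2,xw)$. Over the open set $x_1\ne0$ it is bijective on points with values in any field. It is therefore a universal homeomorphism there, provided that it satisfies the valuative criterion for being universally closed.

Let $V$ be a valuation ring, and let $xy=z^2$ in $V[[t]]$ with $x_1$ a unit. We must show that $z/x$ lies in $V[[t]]$. This is clear when $x_0$ is zero or a unit. In the remaining case, $x$ is a unit times $t-\alpha$ over $V/(x_0^{2n})$, with $\alpha$ nilpotent. Then $z(\alpha)^2=0$ in $V/(x_0^{2n})$, and consequently $z(\alpha)=0$ in $V/(x_0^n)$. Thus $z$ lies in the ideal $(x,x_0^n)$ of $V[[t]]$. The first $n$ coefficients of $x_0^n/x$ lie in $V$, and hence so do those of $z/x$. Since $n$ is arbitrary the criterion holds.

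The last example shows that topological placidity does not force the center to be smooth. We have not determined whether the condition of Theorem (4.5) in characteristic zero is also sufficient.
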